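# Breaking the $dm$ Barrier for Connectivity Oracles with Predictable Vertex Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kosinas and Polak gave a connectivity oracle for up to $d$ predictable vertex failures with $\tilde O(dm)$ preprocessing time and space, $\tilde O(\eta^4)$ update time and $O(\eta)$ query time, where $\eta$ is the prediction error. Long and Wang reduced the update time to $\tilde O(\eta^2)$. We keep these update and query times and improve preprocessing time and space by polynomial factors. Our oracle is deterministic and is built in $(md^{3/4}+m^{2/5}d^{8/5})\,n^{o(1)}$ time. Without predictions the bound is $md^{3/4}n^{o(1)}$, which also improves the best known preprocessing time for classical vertex-failure oracles. A second oracle uses only $\tilde O(m+d^2)$ space, with $\tilde O(\eta^3)$ update time.

## 1. Introduction

The input is an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges and no isolated vertices, an integer $1\le d\le n$, and a set $\hat D\subseteq V$ of $\hat d\le d$ vertices predicted to fail. An *update* specifies the true failure set $D$, with $|D|\le d$, by listing $\hat D\triangle D$. A *query* asks whether two vertices are connected in $G-D$. Put $\eta=\max\{1,|\hat D\triangle D|\}$.

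We use a word RAM with $\Theta(\log n)$-bit words. The notation $\tilde O$ hides factors $\log^{O(1)}n$, and $\hat O$ hides factors $n^{o(1)}$. Let $\omega$ be the matrix multiplication exponent. Our numerical exponents use $\omega\le 9/4$ [OAI26, DLSW26], but the proofs work for any upper bound on $\omega$ in $[2,3]$.

### Previous work

| Oracle | Preprocessing | Space | Update | Query |
|---|---|---|---|---|
| van den Brand–Saranurak [BS19], randomized | $\hat O(n^\omega)$ | $\tilde O(n^2)$ | $\hat O(\eta^\omega)$ | $O(\eta^2)$ |
| Hu–Kosinas–Polak [HKP24] | $\tilde O(dm)$ | $\tilde O(dm)$ | $\tilde O(\eta^4)$ | $O(\eta)$ |
| Long–Wang [LW24] | $\hat O(\min\{dm,n^\omega\})$ | $\tilde O(\min\{dm,n^2\})$ | $\tilde O(\eta^2)$ | $O(\eta)$ |
| **Theorem 1(a)** | $\hat O(md^{3/4}+m^{2/5}d^{8/5})$ | $\hat O(md^{3/4}+d^2)$ | $\tilde O(\eta^2)$ | $O(\eta)$ |
| **Theorem 1(b)** | $\hat O(dm)$ | $\hat O(md^{2/3}+d^2)$ | $\tilde O(\eta^2)$ | $O(\eta)$ |
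| **Theorem 2** | $\hat O(dm)$ | $\tilde O(m+d^2)$ | $\tilde O(\eta^3)$ | $O(\eta)$ |

For the classical case $\hat D=\emptyset$, the best oracle is due to Bhattacharya, Farokhnejad, Saranurak and Wang [BFSW26], building on [DP20, LS22, LW24]. It has $\tilde O(dm)$ preprocessing time, $\tilde O(m)$ space, $\tilde O(\eta^2)$ update time and $O(\eta)$ query time. These update and query times are conditionally optimal up to subpolynomial factors [HKNS15, LS22].

### New results

**Theorem 1.** Let $\beta=(2\omega-4)/(\omega-1)$. There are deterministic oracles for predictable vertex failures with $\tilde O(\eta^2)$ update time, $O(\eta)$ query time, and either of the following guarantees.

- **(a)** Preprocessing time $\hat O(md^{\omega/3}+m^\beta\hat d^{\,2-\beta})$ and space $\hat O(md^{\omega/3}+\hat d^{\,2})$.
- **(b)** Preprocessing time $\hat O(dm)$, without fast matrix multiplication, and space $\hat O(md^{2/3}+\hat d^{\,2})$.

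**Theorem 2.** There is a deterministic oracle with $\hat O(dm)$ preprocessing time, $\tilde O(m+\hat d^{\,2})$ space, $\tilde O(\eta^3)$ update time and $O(\eta)$ query time.

The time in Theorem 1(a) is at most
$$dm\cdot\big(d^{-1/4}+(m/d)^{-3/5}\big)\cdot n^{o(1)}.$$
This is polynomially below $dm$ whenever $n^{\delta}\le d\le m^{1-\delta}$ for a constant $\delta>0$. The space saving in that range is also polynomial. The improvement does not depend on the bound $9/4$, since any $\omega<3$ gives a polynomial saving.

As usual, $m$ can be replaced by $\min\{m,(d+1)n\}$ after $O(m)$ time [NI92]. Our time is then also polynomially below $n^{9/4}$ if $d\le n^{5/7-\delta}$ or $m\le n^{3/2-\delta}$. For dense graphs with $d$ close to $n$, the $n^\omega$ time and $n^2$ space of [LW24] remain the best bounds. For $\hat D=\emptyset$, we preprocess faster than [BFSW26] but use more space.

The bound $dm$ has been called conditionally optimal for two reasons, and neither conflicts with Theorem 1.

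- The lower bound of [LS22] applies only to combinatorial algorithms.
- The reduction of [HKP24] uses instances with $m$ barely larger than $d$ and gives a bound of $d^{2-o(1)}$ on them, which our second term respects. Its underlying hypothesis has since been refuted [AV26], but we do not use that.

### Approach

We use the framework of Duan and Pettie [DP20], as developed in [LS22, LW24]. It treats the neighbourhood $e$ of a connected vertex set as a hyperedge. Representing $e$ by $d+1$ stars, so that one survives, costs $d|e|$. This is the source of the bound $dm$.

Our main contribution, in Sections 5 and 6, spends only about $t|e|$ time on $e$, for a parameter $t\ll d$. It establishes one of four outcomes:

1. Almost all of $e$ lies in a set that no update can disconnect.
2. It suffices to use $2t$ stars, because the repair needed when all of them fail can be charged to pairs of failed vertices.
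3. Almost all of $e$ lies in a small *container*. Hyperedges with the same container are handled by one matrix product.
4. Almost all of $e$ lies in a vertex set of half the size, on which we repeat the process.

Sections 3 and 4 adapt known ideas. The idea of repairing a few hyperedges during an update is from [DP20, LS22], and the Borůvka procedure is from [LS22]. Treating revived vertices as singleton intervals is from [LW24]. Outcome 1 uses the principle that many connections into an expander place a vertex in its giant component, as in [LPS25].

## 2. Tools

Let $G_0=G-\hat D$. For $S\subseteq V$, write $S^\circ=S\setminus\hat D$.

**Fact A (low-degree hierarchy; [LW24, Section 3], following [DP20, LS22]).** In deterministic $\hat O(m)$ time one can compute vertex sets of $G_0$, called *clusters*, and trees in $G_0$. Both are arranged in $p=O(\log n)$ levels and satisfy the following.

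1. Each cluster induces a connected subgraph. Distinct clusters of one level are disjoint and non-adjacent. The top-level clusters are the components of $G_0$. Every other cluster is contained in a cluster of the next level, its *parent*.
2. Let $U(\gamma)$ be the set of vertices of $\gamma$ that lie in no child of $\gamma$. If $U(\gamma)\neq\emptyset$, it is contained in a designated tree $\tau(\gamma)$.
3. The trees have maximum degree $O(\log^2 n)$, and trees of one level are vertex-disjoint.

The cited statement is for connected graphs, and we apply it to each component. The sets $U(\gamma)$ partition $V^\circ$.

A node set $T$ is *$\phi$-linked* in a graph if every partition $(L,S,R)$ of the nodes, with $L,R\ne\emptyset$ and no edge between $L$ and $R$, satisfies
$$|S|\ge\phi\min\{|T\cap(L\cup S)|,\ |T\cap(R\cup S)|\}.$$

**Fact B (vertex expander decomposition with terminals; [LS22, Section 2.1]).** Given a graph $J$ of size $\sigma$, a terminal set $T$ and a parameter $\phi$, one can compute deterministically, in $\sigma^{1+o(1)}$ time, a node set $X$ with $|X|\le\phi|T|\sigma^{o(1)}$ such that $T\cap V(J')$ is $\phi$-linked in $J'$ for every component $J'$ of $J-X$.

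We use Fact B only with $\sigma\le n^{O(1)}$. We fix $\phi=n^{-o(1)}$ so that always $|X|\le\varepsilon|T|$, where $\varepsilon=1/(12\log_2 n)$.

We also use these standard deterministic tools:

- range trees for weighted two-dimensional range sums;
- constant-time lowest common ancestor (LCA) queries;
- static dictionaries with constant-time lookup and near-linear construction time [HMP01];
- fusion trees [FW93];
- greedy weighted set cover, whose cost is within a logarithmic factor of every fractional cover [Chv79].

## 3. Reduction to a hypergraph

Compute the hierarchy of Fact A. Create a *hyperedge* for each edge of $G$. For each cluster $\gamma$, also create a hyperedge $e_\gamma$ consisting of all vertices of $G$ outside $\gamma$ with a neighbour in $\gamma$. Hyperedges of different origin are distinct, even if they are equal as sets. Their total size $M$ satisfies $2m\le M=O(m\log n)$.

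**A forest order.** Order $\hat D$ and each $U(\gamma)$ arbitrarily. Say that $v$ is *above* $w$ if one of the following holds:

- $v\in\hat D$ and $w\notin\hat D$;
- $v\in U(\gamma)$ and $w\in U(\gamma')$, where $\gamma$ is a proper ancestor of $\gamma'$;
- $v$ and $w$ lie in the same ordered set, and $v$ equals or precedes $w$.

This is the ancestor relation of a rooted forest on $V$.

*Every hyperedge is a chain in this order.* To see this, let $vw$ be an edge of $G_0$ with $v\in U(\gamma)$ and $w\in U(\gamma')$, where the level of $\gamma$ is at most that of $\gamma'$. The ancestor of $\gamma$ on the level of $\gamma'$ contains $v$, so it equals $\gamma'$ by Fact A(1). This proves the claim for edges. It also shows that each vertex of $e_\gamma^\circ$ lies in $U(\gamma')$ for a proper ancestor $\gamma'$ of $\gamma$, which proves the claim for $e_\gamma$.

**Terminology for an update.** Put $F=D\setminus\hat D$ and $Y=\hat D\setminus D$. A cluster is *affected* if it meets $F$. The vertices of $D$ and the hyperedges $e_\gamma$ of affected clusters are *dead*. All other vertices and hyperedges are *live*. At most $p|F|$ hyperedges are dead, so the number of dead vertices and hyperedges together is at most
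$$k:=(p+1)d.$$
Unless stated otherwise, "connected" now means connected in $G-D$. By construction,
$$\text{the live vertices of a live hyperedge are connected.}\tag{1}$$

Let $A$ consist of $Y$ and the live vertices of $U(\gamma)$ for all affected $\gamma$. Ancestors of affected clusters are affected, so
$$\text{a live vertex above a vertex of }A\text{ belongs to }A.\tag{2}$$
A live hyperedge is *exposed* if all its live vertices lie in $A$.

**Lemma 3.** With $\tilde O(m)$ further preprocessing time and space, we can number $V$ so that the following hold for every update.

(i) In $\tilde O(\eta)$ time we can find $s=O(\eta\log^3 n)$ disjoint intervals of the numbering that cover $A$. Each interval is either a single vertex of $Y$ or a subset of one component of $G_0-F$.

(ii) Call a graph on these intervals *faithful* if adjacent intervals are connected and, for every exposed hyperedge, the intervals it meets lie in one component of the graph. Given the components of a faithful graph, after $\tilde O(\eta)$ more time we can answer each query in $O(\eta)$ time.

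*Proof.* (i) Assign the vertices of $U(\gamma)$ to $\tau(\gamma)$. Root every tree. Number the vertices tree by tree, listing those assigned to each tree in preorder, and put $\hat D$ last. Precompute the range of numbers of each subtree.

Given an update, take the at most $p|F|$ trees $\tau(\gamma)$ with $\gamma$ affected. In each tree, cut its range at both ends of the subtree of every child of a vertex of $F$. Also delete the vertices of $F$, cutting at their positions. Finally, add a singleton interval for each vertex of $Y$.

Each vertex of $F$ lies in at most $p$ trees, which gives the bound on $s$. If the tree path between two live vertices passes through $f\in F$, then the subtree of some child of $f$ contains exactly one of them. They therefore lie in different intervals. This proves (i).

(ii) Call a cluster *hanging* if it is unaffected and all its proper ancestors are affected. The hanging clusters partition the live vertices outside $A$. If $\gamma$ is hanging, then $e_\gamma$ is exposed.

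Split a path of $G-D$ between two vertices of $A$ at all its vertices in $A$. Each segment is a single edge or has its interior in one hanging cluster. So the ends of each segment share an exposed hyperedge. Consequently, two vertices of $A$ are connected exactly when their intervals lie in one component of a faithful graph.

During the update, mark $F$ in an array and build a fusion tree on the interval endpoints. The interval of a vertex of $A$ can then be found in time $O(1+\log s/\log\log n)=O(\eta)$.

A query vertex in $Y$ lies in $A$. For a query vertex $v\in U(\gamma)$, use $|F|$ LCA queries in the hierarchy to find the lowest affected ancestor of $\gamma$, if there is one. Each cluster stores its ancestors in an array. So we either learn that $v\in A$ or obtain the hanging cluster $\gamma'$ containing $v$.

In the second case, scan up to $|F|+1$ vertices of $e_{\gamma'}^\circ$, and look up each vertex of $Y$ in a dictionary for $e_{\gamma'}$. If this finds a live vertex, that vertex lies in $A$ and can replace $v$. Otherwise $\gamma'$ is an entire component of $G-D$. All of this takes $O(\eta)$ time. ∎

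## 4. Covers

A *cover* consists of the following objects, subject to condition $(\star)$ below.

- A multiset of *permanent pairs* of vertices. The two vertices of a permanent pair are connected in every update in which both are live.
- For each hyperedge $e$, a list of $O(\log n)$ *rectangles* $S\times S'$ with $S,S'\subseteq e$.
- For some hyperedges $e$, a set $Q_e\subseteq e^\circ\times e^\circ$ of *witness pairs*, with $\min\{|e|,d\}\le|Q_e|\le2|e|$. Each pair is a witness for $O(\log^2 n)$ hyperedges.

Fix an update. A pair of live vertices is *usable* if it is permanent or lies in a rectangle of a live hyperedge. A vertex set is *joined* if its live vertices lie in one component of the undirected graph on $A$ formed by the usable pairs. A hyperedge $e$ is *triggered* if it has witness pairs and $Q_e\subseteq F\times F$. We require:
$$\text{in every update, every exposed hyperedge is joined or triggered.}\tag{$\star$}$$

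The *count matrix* $W$ of the cover has as entry $W[v,w]$ the multiplicity of $(v,w)$ as a permanent pair, plus the number of rectangles containing $(v,w)$.

**Lemma 4.** Suppose we are given a cover and a list of the $z$ nonzero entries of $W$. In $\tilde O(m+z)$ time and space we can build an oracle with $\tilde O(\eta^2)$ update time and $O(\eta)$ query time.

*Proof.* Store $W$ in a range tree. Store the hyperedges and both sides of each rectangle as sorted lists. Store a dictionary that maps each witness pair to its hyperedges.

Given an update, compute the intervals $I_1,\dots,I_s$ of Lemma 3. Use range sums to compute the matrix
$$\Gamma[i,j]=\sum_{v\in I_i,\,w\in I_j}W[v,w].$$

*Triggered hyperedges.* Look up all pairs in $F\times F$ and count the hits for each hyperedge. This identifies the triggered hyperedges, and their sets $Q_e$ have total size $O(\eta^2\log^2n)$.

For each live triggered $e$, list the intervals that it meets, and add 1 to $\Gamma[i,j]$ for consecutive intervals in this list. We can search either for each vertex of $e$ or for each interval, so this takes $\tilde O(\min\{|e|,\eta\})$ time. Since $\eta\le2d$, that is $\tilde O(|Q_e|)$. The total is $\tilde O(\eta^2)$.

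*Dead hyperedges.* For each of the $\tilde O(\eta)$ rectangles $S\times S'$ of dead hyperedges, compute the vectors $x=(|S\cap I_i|)_i$ and $y=(|S'\cap I_i|)_i$. Define, without evaluating it,
$$\Gamma'=\Gamma-\sum xy^{\mathsf T}.$$
This matrix is nonnegative. An entry is positive exactly when there is a usable pair between the two intervals or the previous step incremented it. Hence the support graph of $\Gamma'+\Gamma'^{\mathsf T}$ is faithful, by (1) and $(\star)$.

*Components.* Run Borůvka's algorithm on this support graph. In each phase, aggregate $\Gamma$ and all the vectors $x,y$ over the current groups of intervals. Compute prefix sums of the resulting rows, columns and vectors. This takes $\tilde O(\eta^2)$ time.

The total weight in $\Gamma'+\Gamma'^{\mathsf T}$ between one group and a range of other groups can now be evaluated in $\tilde O(\eta)$ time. By nonnegativity, binary search finds a neighbouring group for every group that has one. Merge along the edges found.

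A phase costs $\tilde O(\eta^2)$ and at least halves the number of groups in each unfinished component. After $O(\log s)$ phases we have the components, and Lemma 3(ii) completes the proof. ∎

It remains to construct a cover whose count matrix can be computed quickly.

## 5. Partitioning hyperedges into robust pieces

Call a vertex set *$K$-robust* if, in every update, all but at most $K$ of its vertices lie in a single component of $G-D$. Subsets of a $K$-robust set are $K$-robust.

**Lemma 5.** There are $K_0=d\,n^{o(1)}$ and $1\le\lambda=O(\log n)$ with the following property. Let $\mathcal E$ be a set of hyperedges, each given with a nonempty subset $\rho(e)\subseteq e$. For $\mathcal E'\subseteq\mathcal E$, write $V(\mathcal E')=\bigcup_{e\in\mathcal E'}\rho(e)$. In time $\hat O(\sum_e|\rho(e)|)$ we can partition $\mathcal E$ into a set $\mathcal E_0$ and *pieces* $\mathcal E_1,\mathcal E_2,\dots$ such that $V(\mathcal E_j)$ is $K_0$-robust for every $j\ge1$, and
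$$|\mathcal E_0|+\sum_{j\ge1}|V(\mathcal E_j)|\le\lambda\,|V(\mathcal E)|.$$

*Proof.* We use a recursive procedure that stops when $\mathcal E$ is empty. Let $T=V(\mathcal E)$ and $\nu=|T|$. Let $J$ be the bipartite graph that joins each $e\in\mathcal E$ to the vertices of $\rho(e)$. Apply Fact B with terminal set $T$, obtaining $X$ with $|X|\le\varepsilon\nu$.

**Case 1: every component of $J-X$ has at most $3\nu/4$ terminals.** Divide the components into two groups, each with at most $3\nu/4$ terminals. To do this, put components into the first group in decreasing order of terminal count, until it has at least $\nu/4$ terminals or no component remains.

Put the hyperedges that belong to $X$ into $\mathcal E_0$, and recurse on the hyperedges of each group. A recursive instance uses only terminals from its group and from $X$. So each has at most $5\nu/6$ vertices, and their vertex counts sum to at most $(1+\varepsilon)\nu$.

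**Case 2: some component $J'$ has a terminal set $R$ with $|R|>3\nu/4$.** We first show that $R$ is $(k+3k/\phi)$-robust.

Fix an update and delete the at most $k$ dead nodes of $J'$. By (1), the terminals of any remaining component are connected. Suppose that more than $3k/\phi$ live terminals lie outside the component with the most terminals. Collect components in decreasing order of terminal count until more than $k/\phi$ terminals are collected. We have then collected either one component or at most $2k/\phi$ terminals. In both cases more than $k/\phi$ live terminals remain. Thus at most $k$ nodes separate two sets of more than $k/\phi$ terminals each. This contradicts $\phi$-linkedness and proves the claim.

Now scan the hyperedges of $\mathcal E$. If $\rho(e)$ contains an unmatched vertex of $R$ and an unmatched vertex of $T\setminus R$, match one such pair through $e$ and put $e$ into $\mathcal E_0$. Let $R^+$ consist of $R$ and all matched vertices.

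A vertex of $R^+\setminus R$ lies in the main component of $R$ unless it is dead, its matching hyperedge is dead, or its partner is outside that component. Partners are distinct, and so are matching hyperedges. Hence $R^+$ is $K_0$-robust for
$$K_0=\lceil3k+6k/\phi\rceil.$$

Output as one piece the remaining hyperedges with $\rho(e)\subseteq R^+$. For every other remaining hyperedge, $\rho(e)$ contains an unmatched vertex of $T\setminus R$, and therefore no unmatched vertex of $R$. These hyperedges span at most $2|T\setminus R|<\nu/2$ vertices. Recurse on them.

**Analysis.** The recursion has depth $O(\log n)$. At each depth, the vertex counts sum to at most $(1+\varepsilon)^{O(\log n)}=O(1)$ times the initial count. A call with $\nu$ vertices contributes $O(\nu)$ to the left side of the claimed inequality. Each hyperedge occurs in at most one call per depth, which gives the time bound. ∎

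## 6. Constructing a cover

Fix an integer $t$ with $d^{2/3}\le t\le d$.

Give every hyperedge $e$ the *base rectangle* $(e\cap\hat D)\times(e\cap\hat D)$. Give every hyperedge of size at most $t$ the rectangle $e\times e$, which establishes $(\star)$ for it.

Divide the other hyperedges into $O(\log n)$ classes, with sizes in $(q/2,q]$ for powers of two $q$. We treat the classes separately. Fix a class with $\mu$ hyperedges, and put
$$b=\min\{q,d\},\qquad \ell=\lceil qt/b\rceil,\qquad K=K_0+k+1,\qquad N=4\lambda Kb/t.$$
These parameters satisfy
$$t\le b,\qquad t\le\ell\le 2qt/b,\qquad d<K\le N=\hat O(db/t).\tag{3}$$

### 6.1 Residuals and peeling

Each hyperedge has a *residual* $\rho(e)\subseteq e$, initially equal to $e$. We maintain the following invariant:
$$\text{in every update in which }e\text{ is exposed, if }\rho(e)\text{ is joined then }e\text{ is joined.}\tag{4}$$

The *head* of a list of vertices consists of its first $d+1$ entries, or the whole list if it is shorter. If a list contains a live vertex, so does its head.

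To *peel* a set $X\subseteq\rho(e)$, list $\rho(e)$ with $X$ last and let $B$ be the head of this list. Give $e$ the rectangle $X\times B$, and remove $X$ from $\rho(e)$.

Peeling preserves (4). To check this, write $\rho$ for the old residual, and suppose that $e$ is exposed and $\rho\setminus X$ is joined. If $X$ has no live vertex, then $\rho$ is joined. Otherwise $B$ has a live vertex, and the new rectangle joins $X\cup B$. Either $X\cup B=\rho$, or $B\subseteq\rho\setminus X$ and the two joined sets share a live vertex. In both cases $\rho$ is joined.

We only peel sets of size at most $2\ell$. Since $|B|\le2b$, each rectangle created by peeling has area $O(qt)$.

### 6.2 One round

Initially all hyperedges of the class are *open*. At the start of a round, close every open hyperedge with $\rho(e)^\circ=\emptyset$. If none remains open, stop. Otherwise perform the three steps below. The sets $L_{j,v}$ and $H_z$ used in them are called *containers*. They start empty in each round and only grow during the round.

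**Step 1: certification.** Apply Lemma 5 to the open hyperedges and their residuals. Pass $\mathcal E_0$ to Step 2.

For each piece $\mathcal E_j$ and each $v\in V(\mathcal E_j)$, keep a container $L_{j,v}$. Call $v$ *certified* in this piece once $|L_{j,v}|=K$. Process the hyperedges $e\in\mathcal E_j$ one at a time.

- **(1a)** If $\rho(e)$ has fewer than $2t$ uncertified vertices, peel them and close $e$.
- **(1b)** Otherwise choose $2t$ uncertified vertices of $\rho(e)$. If at least $t$ of the chosen $v$ satisfy $\rho(e)\subseteq L_{j,v}$, *shelve* $e$ with a list of $t$ such containers.
- **(1c)** Otherwise take $t$ chosen vertices $v$ with $\rho(e)\not\subseteq L_{j,v}$. For each of them, insert one vertex of $\rho(e)\setminus L_{j,v}$ into $L_{j,v}$. Pass $e$ to Step 2.

Let $C_j$ be the final set of certified vertices of the piece. For each $v\in C_j$, list the vertices of $C_j$ above $v$ from the top down. Make $(v,w)$ a permanent pair for every $w$ in the head of this list.

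**Step 2: witnesses.** Keep a container $H_z$ for each vertex $z\notin\hat D$ that occurs in a residual. Call $z$ *full* once $|H_z|\ge N$. Process the hyperedges passed to this step one at a time.

- **(2a)** If $\rho(e)^\circ$ has fewer than $2t$ non-full vertices, peel them. The hyperedge stays open for the next round.
- **(2b)** Otherwise choose $2t$ non-full vertices of $\rho(e)^\circ$. If at least $t$ of the chosen $z$ satisfy $|\rho(e)^\circ\setminus H_z|<\ell$, shelve $e$ with a list of $t$ such containers.
- **(2c)** Otherwise let $R$ consist of $t$ chosen vertices with $|\rho(e)^\circ\setminus H_z|\ge\ell$. Call $(z,c)\in R\times\rho(e)^\circ$ *free* if $c\notin H_z$. Let $R'$ consist of the $t$ vertices that occur most often as the second coordinate of a free pair. Choose $b$ free pairs in $R\times R'$ as $Q_e$, and insert $c$ into $H_z$ for each $(z,c)\in Q_e$. Give $e$ the rectangle $(R\cup R')\times\rho(e)$, and close $e$.

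The choice of $Q_e$ is always possible. There are at least $t\ell$ free pairs, and $t\le|\rho(e)^\circ|\le q$. So the number of free pairs in $R\times R'$ is at least
$$\frac tq\cdot t\ell\ \ge\ \frac{t^3}{b}\ \ge\ \frac{d^2}{b}\ \ge\ b.$$

**Step 3: batching.** Use greedy weighted set cover to select a family $\mathcal Z$ of containers that includes a container from the list of every shelved hyperedge. The cost of a container is its final size.

Assign each shelved $e$ to a selected container $Z$ from its list. Peel $\rho(e)^\circ\setminus Z$, which has fewer than $\ell$ vertices because containers only grow. Let $B$ be the head of the new $\rho(e)^\circ$, in any order. Give $e$ the *batched rectangle*
$$B\times\rho(e)\subseteq Z\times(Z\cup\hat D),$$
and close $e$.

### 6.3 Correctness

**Lemma 6.** Every hyperedge is closed within $O(\log n)$ rounds.

*Proof.* At the start of a round, let $\nu$ be the number of vertices outside $\hat D$ that occur in residuals of open hyperedges.

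Each execution of (1c) makes $t$ insertions, and each $L_{j,v}$ receives at most $K$. By Lemma 5 and $K\ge t$, the number of hyperedges passed to Step 2 is at most
$$|\mathcal E_0|+\frac Kt\sum_{j\ge1}|V(\mathcal E_j)|\le\frac{\lambda K(\nu+d)}t.$$
Each of them makes at most $b$ insertions in Step 2. So the number of full vertices is at most
$$\frac bN\cdot\frac{\lambda K(\nu+d)}t=\frac{\nu+d}4.$$

Only hyperedges handled by (2a) stay open, and their residuals contain only full vertices and vertices of $\hat D$. If $\nu\ge d$, the value of $\nu$ therefore drops by at least half. If $\nu<d$, then $|H_z|\le\nu<N$ for all $z$. In that case no vertex is full, and $\nu$ becomes zero. ∎

**Lemma 7.** The construction produces a cover.

*Proof.* A hyperedge receives $O(1)$ rectangles per round. A pair $(z,c)$ becomes a witness at most once per class and round, because afterwards $c\in H_z$. Also $|Q_e|=b$ lies between $\min\{|e|,d\}$ and $2|e|$. Together with Lemma 6, this gives the size conditions.

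*Permanent pairs.* Fix an update and a piece $\mathcal E_j$ with a live certified vertex $v$. Fix a component of $G-D$ containing all but at most $K_0$ vertices of $V(\mathcal E_j)$.

The container $L_{j,v}$ holds $K$ distinct vertices of $V(\mathcal E_j)$. Each was inserted by a different hyperedge, which contains both it and $v$. At most $K_0$ of these vertices lie outside the fixed component, and at most $k$ of these hyperedges are dead. Since $K>K_0+k$, statement (1) places $v$ in the fixed component. Thus all live vertices of $C_j$ are connected, as required.

*Condition $(\star)$.* Let $e$ be exposed and not triggered. By (4), it suffices to show that its final residual $\rho$ is joined. There are four ways in which $e$ can have been closed.

- *At the start of a round.* Then $\rho\subseteq\hat D$, and the base rectangle joins $\rho$.
- *By (1a).* Then $\rho\subseteq C_j$. Take live $v,w\in\rho$. They lie in $A$, and since $e$ is a chain we may assume that $w$ is above $v$. If $w$ is in the head of the list for $v$, then $(v,w)$ is permanent. Otherwise the lists for $v$ and $w$ have the same head, of size $d+1$. This head contains a live vertex, which lies in $A$ by (2) and forms a permanent pair with each of $v$ and $w$.
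- *By (2c).* Since $e$ is not triggered, some vertex of $R\cup R'$ is outside $F$. It is also outside $\hat D$, so it is live. The rectangle $(R\cup R')\times\rho$ therefore joins $\rho$.
- *In Step 3.* If $\rho^\circ$ has a live vertex, so does $B$, and the batched rectangle joins $\rho$. Otherwise the base rectangle joins $\rho$. ∎

### 6.4 Cost

**Lemma 8.** One round for one class, including the computation of its contribution to $W$, takes time
$$\hat O\big(\mu q\,(t+d^\omega/t^2)\big).$$
Without fast matrix multiplication it takes $\hat O(\mu qd)$ time. Its contribution to $W$ has $\hat O(\mu qt)$ nonzero entries.

*Proof.* Lemma 5 costs $\hat O(\mu q)$. Steps 1 and 2 need $O(qt)$ operations on balanced search trees per hyperedge. Every rectangle created by peeling or by (2c) has area $O(qt)$, and we add it to $W$ entry by entry.

Step 1 makes at most $\mu t$ insertions, so $K\sum_j|C_j|\le\mu t$. Since $d+1\le K$, there are at most $\mu t$ permanent pairs. To list them, sweep through each $C_j$ in preorder of the forest, keeping the current chain of ancestors on a stack. This takes $\tilde O(\mu t)$ time in total.

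The containers have total size at most $\mu t+\mu b\le2\mu b$. Every shelved hyperedge lists $t$ containers, so giving each container weight $1/t$ is a fractional cover. The greedy algorithm runs in $\tilde O(\mu t)$ time and returns a family with
$$\sum_{Z\in\mathcal Z}|Z|=\tilde O(\mu b/t).\tag{5}$$

A container $H_z$ grows only while $z$ is not full, and by at most $t$ elements at a time. So by (3), every container satisfies $|Z|\le2N$ and $|Z\cup\hat D|\le3N$. By (3) and (5), the number of entries touched by batched rectangles is at most
$$3N\sum_{Z\in\mathcal Z}|Z|=\hat O(\mu b^2d/t^2).$$
This is $\hat O(\mu qt)$, because $b^2\le qd$ and $d^2\le t^3$. The bound on nonzero entries follows.

Each batched rectangle has area at most $(d+1)q$. Adding them directly gives the time bound without fast matrix multiplication.

For the faster bound, consider a container $Z$ of size $x$ with $r$ assigned hyperedges. The sum of their batched rectangles is the product of an $x\times r$ zero-one matrix and an $r\times O(N)$ zero-one matrix. Cut this product into square blocks, recalling that $N\ge d$.

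- If $r\ge d$, blocks of side $d$ give time $\hat O(rN^2d^{\omega-3})$.
- If $r<d\le x$, blocks of side $d$ give time $\hat O(xNd^{\omega-2})$.
- If $x,r<d$, blocks of side $y=\max\{x,r\}$ give time $\hat O(Ny^{\omega-1})\le\hat O((x+r)Nd^{\omega-2})$.

In every case the time is $\hat O(xNd^{\omega-2}+rN^2d^{\omega-3})$. Sum this over $\mathcal Z$, using (3), (5) and $\sum r\le\mu$:
$$\hat O\Big(\frac{\mu b}{t}Nd^{\omega-2}+\mu N^2d^{\omega-3}\Big)
=\hat O\Big(\frac{\mu b^2d^{\omega-1}}{t^2}\Big)
\le\hat O\Big(\frac{\mu q\,d^{\omega}}{t^2}\Big).\qquad∎$$

### 6.5 Proof of Theorem 1

The values $\mu q$ sum to at most $2M=\tilde O(m)$ over all classes. Hyperedges of size at most $t$ cost $\tilde O(Mt)$ in total. The base rectangles touch at most $\hat d^{\,2}$ entries.

By Lemmas 6–8, we obtain a cover whose count matrix has $\hat O(mt+\hat d^{\,2})$ nonzero entries. Lemma 4 then gives an oracle with this much space and the required update and query times. It remains to choose $t$ and to sum the base rectangles.

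**Part (b).** Take $t=\lceil d^{2/3}\rceil$. A base rectangle has area at most $d|e|$. So adding all rectangles directly gives preprocessing time $\hat O(dm)$.

**Part (a).** Take $t=\lceil d^{\omega/3}\rceil$. By Lemma 8, everything except the base rectangles costs $\hat O(md^{\omega/3})$. If $\hat d=0$, we are done.

Otherwise use the heavy/light method of Yuster and Zwick [YZ05], with threshold
$$\theta=\max\{d^{\omega/3},\ \hat d\,(M/\hat d)^{\beta-1}\}.$$
Add the base rectangles with $|e\cap\hat D|\le\theta$ directly, in $\tilde O(M\theta)$ time. This is within the claimed bound.

There are $y\le M/\theta$ other base rectangles. Their sum is the product of a $\hat d\times y$ matrix and its transpose.

- If $y\ge\hat d$, this product costs $\hat O(y\hat d^{\,\omega-1})\le\hat O(Md^{2\omega/3-1})\le\hat O(Md^{\omega/3})$.
- If $0<y<\hat d$, it costs $\hat O(\hat d^{\,2}y^{\omega-2})$. Since $y\le(M/\hat d)^{2-\beta}$ and $(2-\beta)(\omega-2)=\beta$, this is $\hat O(M^\beta\hat d^{\,2-\beta})$.

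This proves Theorem 1. ∎

## 7. Proof of Theorem 2

We use the deterministic oracle of [BFSW26, Theorem 1.2] on $G_0$ as a black box. It needs $\tilde O(m)$ space and $\tilde O(dm)$ preprocessing time. After an $\tilde O(\eta^2)$-time update, it answers connectivity queries in $G_0-F$ in $O(\eta)$ time.

**Preprocessing.** Build that oracle and the structures of Section 3. For all $y,y'\in\hat D$, store the number of hyperedges containing both. This table takes $O(\hat d^{\,2})$ space and $\tilde O(dm)$ time.

For each power of two $\kappa\le2d$, let $B_e$ consist of the first $\min\{\kappa,|e^\circ|\}$ vertices of $e^\circ$. Do the following separately for each such $\kappa$ and each $y\in\hat D$.

Scan the hyperedges containing $y$. Match each one to a previously unmatched vertex of $B_e$, if there is one. Let $P_y$ be the set of matched vertices. Every unmatched hyperedge $e\ni y$ then satisfies $B_e\subseteq P_y$. For each $v\in P_y$, store its matched hyperedge and the count
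$$c_y(v)=|\{e: y\in e,\ v\in B_e\}|.$$
Also store prefix sums of these counts, in the numbering of Lemma 3.

For each $\kappa$ we have $\sum_y|P_y|\le M$, and the construction takes $\tilde O(\kappa M)$ time. The space and preprocessing bounds follow.

**Update.** Choose the smallest power of two $\kappa>|F|$, so that $\kappa\le2\eta$. Update the black-box oracle and compute the intervals of Lemma 3. Build a graph on the intervals by four rules.

1. Link two intervals outside $\hat D$ if they are connected in $G_0-F$. This needs $\tilde O(\eta^2)$ black-box queries.
2. Link $y,y'\in Y$ if a live hyperedge contains both. To test this, subtract the contributions of the $\tilde O(\eta)$ dead hyperedges from the stored count.
3. Link $y\in Y$ to an interval $I$ if some live $e\ni y$ has $B_e\cap P_y\cap I\ne\emptyset$. To test this, compute the sum of $c_y$ over every interval. Then scan $B_e$ for every dead $e\ni y$ and subtract its contributions. This takes $\tilde O(\eta\kappa)$ time for each $y$.
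4. For each $y\in Y$ and $f\in F\cap P_y$, take the hyperedge $e$ matched to $f$. If $e$ is live, link $y$ to every interval that meets $B_e$. This takes $\tilde O(\kappa)$ time for each pair $(y,f)$.

The total time, including computing the components of this graph, is $\tilde O(\eta^3)$.

**Correctness.** Every link joins connected intervals, by (1) and the correctness of the black box.

Let $e$ be exposed. Its live vertices outside $\hat D$ are connected in $G_0-F$, so rule 1 links their intervals. Rule 2 links its vertices in $Y$.

Suppose that $e$ contains both a vertex $y\in Y$ and a live vertex outside $\hat D$. Since $\kappa>|F|$, the set $B_e$ contains a live vertex. All live vertices of $B_e$ lie in $A$, and hence in intervals. If $e$ is unmatched for $y$, or is matched to a live vertex, then rule 3 links $y$ to an interval meeting $B_e$. Otherwise $e$ is matched to a vertex of $F$, and rule 4 does so.

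The graph is therefore faithful, and Lemma 3(ii) gives query time $O(\eta)$. ∎
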